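\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Reflection factorizations of a Coxeter element\\ counted with Gaudin weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand\BC{{\mathbb C}}
\newcommand\bH{{\mathbf H}}
\newcommand\cH{{\mathcal H}}
\newcommand\cO{{\mathcal O}}
\newcommand\cR{{\mathcal R}}
\newcommand\inv{^{-1}}
\newcommand\eu{{\mathrm{eu}}}
\newcommand\sgn{{\mathrm{sgn}}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Irr{Irr}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Str{Str}
\DeclareMathOperator\Trace{Trace}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\maketitle
Let $V=\BC^n$ and let $W\subset\GL(V)$ be a finite complex reflection group with set of reflections $\cR$. We write $r\in\cR$ as $r(u)=u-\alpha_r(u)\alpha_r^\vee$, and call $z\in V$ regular if no $\alpha_r(z)$ vanishes. When $W$ is irreducible and well-generated, $h$ is its largest degree, $c$ is a Coxeter element (it has a regular eigenvector for the eigenvalue $e^{2i\pi/h}$), and $C$ is the conjugacy class of $c$. Given weights $m_r\in\BC$, put
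$$N_l=\sum_{r_1\cdots r_l\in C}m_{r_1}\cdots m_{r_l},\qquad
L=\sum_{r\in\cR}m_r(1-r)\in\End(V).$$
This paper is about the formula
\begin{equation}\label{main}
\sum_{l\ge0}\frac{t^l}{l!}N_l=\frac{e^{t\sum_r m_r}}h\det(1-e^{-tL}).
\end{equation}

When all $m_r=1$, the operator $L$ is the scalar $h$ and \eqref{main} is the formula that Chapuy and Stump \cite{CS} checked case by case. Michel \cite{Mi1} derived it for Weyl groups from Deligne--Lusztig theory, and Douvropoulos \cite{Do} then found a uniform argument for well-generated groups. For the symmetric group, \eqref{main} holds with arbitrary weights by Burman and Zvonkine \cite{BZ}, but this is false in general. To our knowledge the widest family of weights known to work for every $W$ is that of Chapuy and Douvropoulos \cite{CD}. They fix a {\em tower} $1=W_0\subsetneq\ldots\subsetneq W_n=W$ of parabolic subgroups and give one weight $b_i$ to all the reflections of $W_i\setminus W_{i-1}$. Their proof uses the classification and a computer. Michel \cite{Mi2} recovered their result for spetsial groups from Lusztig's Fourier transform, uniformly in the case of Weyl groups.

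We show that tower weights are limit points of a larger family for which the formula still holds.

\begin{theorem}\label{A}
Let $W$ be irreducible and well-generated, let $z\in V$ be regular and let $v\in V$ be arbitrary. Then \eqref{main} holds for the weights $m_r=\alpha_r(v)/\alpha_r(z)$.
\end{theorem}

A tower weighting takes at most $n$ values, whereas for generic $(z,v)$ distinct reflecting hyperplanes get distinct weights. The choice $v=z$ gives the Chapuy--Stump formula. To get tower weights, pick $z_i$ with stabilizer $W_{i-1}$, take $z=\sum_i\epsilon^{n-i}z_i$ and $v=\sum_ib_i\epsilon^{n-i}z_i$, and let $\epsilon\to0$.

For real $W$, crystallographic or not, our proof is case-free and independent of the results above. For the other groups we deduce Theorem \ref{A} from \cite{CD}, by a case-free argument.

Extend class functions linearly to $\BC W$. Since the centralizer of $c$ has order $h$ (see \cite{Sp}), the orthogonality relations give
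\begin{equation}\label{frob}
hN_l=\sum_{\chi\in\Irr(W)}\chi(c\inv)\,\chi\Bigl(\bigl(\sum_r m_rr\bigr)^l\Bigr).
\end{equation}
We thus have to evaluate class functions on the powers of
$$S(z,v)=\sum_{r\in\cR}\frac{\alpha_r(v)}{\alpha_r(z)}\,r\in\BC W.$$
These are the {\em Gaudin operators} studied by Bonnaf\'e and Rouquier \cite{BR}.

For the time being $W$ is any finite complex reflection group. The central element $S=S(z,z)=\sum_rr$ acts on class functions by $(Sf)(a)=f(Sa)$. We have $S\chi=\omega_\chi\chi$ for $\chi\in\Irr(W)$, where $\omega_\chi=\chi(S)/\chi(1)$. We use two notions for a class function $f$.
\begin{itemize}
\item It is {\em null} if $f(S(z,v)^l)=0$ for all regular $z$, all $v$ and all $l\ge0$. We write $f\equiv f'$ when $f-f'$ is null.
\item It is {\em tower-null} if, for every tower, it vanishes on the unital algebra generated by the elements $\sum_{r\in\cR\cap W_i}r$. This notion comes from \cite{CD}.
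\end{itemize}
Neither changes if a trivial summand is added to $V$, and both mean $f=0$ if $W=1$. If $W\ne1$, since $S$ is central, $f$ is tower-null if and only if the restriction of every $S^jf$, $j\ge0$, to every proper parabolic subgroup is tower-null. The main step is the following.

\begin{theorem}\label{B}
On any finite complex reflection group, a class function is null if and only if it is tower-null.
\end{theorem}

\begin{lemma}\label{res}
If $f$ is null, so are $Sf$ and the restriction of $f$ to any parabolic subgroup $W'$. In particular a null function is tower-null.
\end{lemma}
\begin{proof}
We have $S(z,v+\epsilon z)=S(z,v)+\epsilon S$. The coefficient of $\epsilon$ in $f(S(z,v+\epsilon z)^{l+1})$ is therefore $(l+1)(Sf)(S(z,v)^l)$, so $Sf$ is null. Next let $z_0$ have stabilizer $W'$ and let $z$ be regular for $W'$. For small $\epsilon\ne0$ the vector $z_0+\epsilon z$ is regular for $W$, and as $\epsilon\to0$ the element $S(z_0+\epsilon z,\epsilon v)$ tends to the Gaudin operator $S'(z,v)$ of $W'$. So the restriction of $f$ is null. The last assertion follows by induction on the rank.
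\end{proof}

The converse uses the rational Cherednik algebra $\bH$. It is generated over $\BC[\hbar,k]$ by $W$, by commuting elements $x\in V^*$, and by commuting elements $y_v$ depending linearly on $v\in V$. The group $W$ acts on these by conjugation in the natural way, and
$$[y_v,x]=\hbar\,x(v)-k\sum_{r\in\cR}\det(r)\inv\alpha_r(v)\,x(\alpha_r^\vee)\,r.$$
It is graded by $\deg x=1$, $\deg y_v=-1$ and $\deg W=0$. Let $(e_i)$ and $(x_i)$ be dual bases of $V$ and $V^*$. The element $\eu=\sum_ix_iy_{e_i}+kS$ satisfies $[\eu,a]=\hbar\deg(a)\,a$ for homogeneous $a$. We denote by $H$ the specialization at $\hbar=0$, $k=1$. We recall three facts (see \cite[Theorem 1.3 and \S4]{EG}, or \cite{BR}).
\begin{itemize}
\item Multiplication identifies $\bH$ with $\BC[\hbar,k]\otimes\BC[V]\otimes\BC[y]\otimes\BC W$ as a vector space.
\item The ring $\BC[V]^W$ is central in $H$. Inverting its non-zero elements gives $H_K=K[p]\rtimes W$, where $K=\BC(V)$ and $K[p]$ is the commutative polynomial ring on the elements
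$$p_v=y_v+\sum_{r\in\cR}\frac{\alpha_r(v)}{\alpha_r}\,r.$$
\item Symmetrically, $\BC[y]^W$ is central in $H$. Inverting its non-zero elements embeds $H$ in $B=\BC(y)[\tilde x]\rtimes W$, where $\BC(y)[\tilde x]$ is the commutative polynomial ring on the elements
$$\tilde x=x+\sum_{r\in\cR}\det(r)\inv x(\alpha_r^\vee)\,y_{\alpha_r^\vee}\inv\,r.$$
\end{itemize}
For an $H$-module $M$ we put $M_K=K\otimes_{\BC[V]}M$, which is an $H_K$-module.

The functor $I$ in the next proof is that of Bezrukavnikov and Etingof \cite[\S3.3]{BE}; their construction was used at $\hbar=0$ by Bellamy \cite{Be}.

\begin{lemma}\label{ind}
If $f'$ is a null class function on a parabolic subgroup $W'$, then $\Ind_{W'}^Wf'$ is null.
\end{lemma}
\begin{proof}
Primes refer to the group $W'$ acting on $V$; thus $x'$ is the generator $x$ of $H'$. Choose $\xi\in V^*$ with stabilizer $W'$, so that $\xi(\alpha_r^\vee)\ne0$ for $r\notin W'$. By the third fact, $H$ and $H'$ are both subalgebras of $B$, and there
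\begin{equation}\label{xx}
x=x'-\sum_{r\in\cR\setminus W'}\det(r)\inv x(\alpha_r^\vee)\,y_{\alpha_r^\vee}\inv\,r.
\end{equation}
Let $H''\subset B$ be the localization of $H'$ in which the $y_{\alpha_r^\vee}$ with $r\notin W'$ are inverted. By \eqref{xx}, the subspace $\BC W\cdot H''\simeq\BC W\otimes_{\BC W'}H''$ of $B$ is an $(H,H'')$-bimodule.

Let $M$ be a finitely generated $H'$-module on which the $y_v-\xi(v)$ are locally nilpotent. It is an $H''$-module, so $I(M)=\BC W\otimes_{\BC W'}M$ is an $H$-module, and $I$ is exact. Choose a finite-dimensional generating subspace $M_0$ stable by $W'$ and by the $y_v$. Let $M_j$ be the span of its images by the polynomials of degree at most $j$ in the $x'$. The $M_j$ exhaust $M$, and are stable by $W'$, by the $y_v$ and by the inverses occurring in \eqref{xx}. Filter $I(M)$ by the $\BC W\otimes_{\BC W'}M_j$. By \eqref{xx}, the associated graded $\BC[V]\rtimes W$-module is induced from that of $M$. This has two consequences.

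(a) If $M_K=0$, then $\dim M_j=o(j^n)$, hence $I(M)_K=0$.

(b) For $\chi\in\Irr(W')$ afforded by $U$, let $M(\chi)=H'\otimes_{\BC[y]\rtimes W'}U$, where $y_v$ acts on $U$ by $\xi(v)$. Taking $M_0=U$, we see that $I(M(\chi))$ is free over $\BC[V]$ on $\Ind U$. On $\Ind U$ the element $y_v$ acts by the operator $Y_\xi(v):w\otimes u\mapsto(w\xi)(v)\,w\otimes u$. So the matrix of $p_v$ on $I(M(\chi))_K$ is $Y_\xi(v)+S(z,v)$, viewed as a rational function of $z$. In the same way the matrix of $p'_v$ on $M(\chi)_K$ is $\xi(v)+S'(z,v)$.

By Galois descent, the $H'_K$-modules are the $K\otimes_{K^{W'}}E$, where $E$ is a module over the commutative ring $K[p']^{W'}$. Hence non-isomorphic simple $H'_K$-modules have disjoint sets of joint eigenvalues for the $p'_v$, over an algebraic closure of $K$. The functions $(v,l)\mapsto\Trace_K((p'_v)^l)$ that they define are thus linearly independent. Write $f'=\sum_\chi f'_\chi\chi$. Since $f'$ is null, (b) now shows that $\sum_\chi f'_\chi[M(\chi)_K]=0$ in the complexified Grothendieck group of $H'_K$.

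Intersect $M(\chi)$ with a composition series of $M(\chi)_K$. The successive quotients $M$ are torsion-free over $\BC[V]$, and $M_K$ is simple. Suppose that two of these quotients, for possibly different $\chi$, satisfy $M_K\simeq N_K$. Multiplying the isomorphism by a suitable element of $\BC[V]^{W'}$ gives an embedding $M\to N$ with torsion cokernel, so $I(M)_K\simeq I(N)_K$ by (a). It follows that $\sum_\chi f'_\chi[I(M(\chi))_K]=0$, and by (b)
$$\sum_\chi f'_\chi\Trace\bigl((Y_\xi(v)+S(z,v))^l\mid\Ind_{W'}^W\chi\bigr)=0.$$
We replace $\xi$ by $\epsilon\xi$ and let $\epsilon\to0$.
\end{proof}

Say that a class function $f$ is {\em cuspidal} if $Sf=\omega f$ for some scalar $\omega$, and $f(w)=0$ for every $w$ which fixes a non-zero vector. We attach to such a function a trace on $H$, as a limit of graded traces of standard modules (for such ``twisted traces'' see \cite{ES}).

\begin{lemma}\label{trace}
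If $f$ is cuspidal, there is a linear form $g$ on $H$ which satisfies $g(ab)=g(ba)$, vanishes in non-zero degrees, and is such that $f(w)=\det(1-w\mid V^*)\,g(w)$ for all $w\in W$.
\end{lemma}
\begin{proof}
For $\chi\in\Irr(W)$ afforded by $U$, let $\Delta(\chi)=\bH\otimes_{\BC[y]\rtimes W}U$, where the $y_v$ kill $U$. Its component $\Delta(\chi)_d$ of degree $d$ is free of finite rank over $\BC[\hbar,k]$, and $\eu$ acts on it by $\hbar d+k\omega_\chi$. Write $f=\sum_\chi f_\chi\chi$. Define a $\BC[\hbar,k]$-linear map $\theta$ on $\bH$, zero in non-zero degrees, by
$$\theta(a)=\sum_\chi f_\chi\sum_{d\ge0}q^d\Trace(a\mid\Delta(\chi)_d)\qquad\text{if }\deg a=0.$$
For homogeneous $a$ and $b$ and for $w\in W$ we have
\begin{equation}\label{theta}
\begin{gathered}
\theta(ab)=q^{\deg a}\theta(ba),\qquad
\theta(\eu\cdot a)=\Bigl(\hbar q\frac d{dq}+k\omega\Bigr)\theta(a),\\
\theta(w)=\frac{f(w)}{\det(1-qw\mid V^*)}.
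\end{gathered}
\end{equation}
The second relation uses that $\omega_\chi=\omega$ whenever $f_\chi\ne0$.

Filter $\bH$ by {\em order}, the number of factors $x$ or $y_v$ in a monomial. Let $u$ be one of the generators $x$ or $y_v$, with $wuw\inv=\epsilon u$, and let $b$ be a product of $j-1$ such generators. The first relation in \eqref{theta} gives
\begin{equation}\label{reduce}
(1-\epsilon q^{\pm1})\,\theta(ubw)=\epsilon q^{\pm1}\,\theta([b,u]w),
\end{equation}
and $[b,u]$ has order less than $j$. Using bases of eigenvectors of $w$, we get by induction on the order that $\theta$ takes its values in $\BC(q)[\hbar,k]$.

We claim that these values have no pole at $q=1$. This proves the lemma: by \eqref{theta}, the specialization $g$ of $\theta$ at $\hbar=0$, $k=1$, $q=1$ has the required properties.

The value of $\theta$ on a monomial in $x$, $y$ and $W$ is homogeneous in $(\hbar,k)$, of degree the number of factors $y_v$. So it is enough to prove the claim for $\hbar=1$. Let $R\subset\BC(q)$ be the local ring at $q=1$, and suppose that the map to $(\BC(q)/R)[k]$ induced by $\theta$ is not zero. Take the lowest power of $k$ which occurs in any of its values. The coefficient of this power is a non-zero linear map $\phi$ to $\BC(q)/R$. It is defined on the specialization $\hbar=1$, $k=0$ of $\bH$, which is the semidirect product of the Weyl algebra with $W$. It satisfies the first relation in \eqref{theta}, hence \eqref{reduce}, and also $\phi(\eu\cdot a)=q\frac d{dq}\phi(a)$. It vanishes on $W$, because $\det(1-w\mid V^*)\ne0$ whenever $f(w)\ne0$.

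Let $j>0$ be the smallest order in which $\phi$ is not zero. For $w\in W$, the value $\phi(aw)$, for $a$ of order at most $j$ in the Weyl algebra, depends only on the symbol of $a$. We get a linear map $\phi_w$ on the homogeneous polynomials of degree $j$ on $V\times V^*$, and some $\phi_w$ is not zero.

If $\epsilon\ne1$ then $1-\epsilon q^{\pm1}$ is a unit of $R$. So by \eqref{reduce}, $\phi_w$ factors through restriction to $V^w\times(V^*)^w$. If $x$ and $v$ are fixed by $w$, then $xy_v$ has degree $0$ and commutes with $w$, so $\phi([xy_v,a]w)=0$. This says that $\phi_w$ is invariant under $\mathfrak{gl}(V^w)$. By complete reducibility it is determined by its values on the invariants of $\GL(V^w)$. These are spanned by the powers of the canonical pairing, which is the restriction of the symbol of $\eu$. But $\phi(\eu^iw)=(q\frac d{dq})^i\phi(w)=0$ for all $i$. Thus every $\phi_w$ is zero, a contradiction.
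\end{proof}

\begin{lemma}\label{cusp}
If $W\ne1$, a cuspidal class function $f$ is null.
\end{lemma}
\begin{proof}
Take $g$ as in Lemma \ref{trace}. On the superalgebra $\End(\wedge V^*)\otimes H$, in which $H$ is even, let $\Str$ be the tensor product of the supertrace and of $g$. It vanishes on supercommutators, and $\Str(w\otimes w)=f(w)$ for $w\in W$. Fix a regular $z$, a vector $v$ and an integer $l\ge0$. Write $\iota_u$ for the contraction with $u\in V$, and put
$$A=1\otimes y_v+\sum_{r\in\cR}\frac{\alpha_r(v)}{\alpha_r(z)}\,r\otimes r,\qquad
d=\sum_i\iota_{e_i}\otimes(x_i-x_i(z)).$$

We first check that $A$ commutes with $d$. The defining relation of $H$ gives
$$[1\otimes y_v,d]=-\sum_r\det(r)\inv\alpha_r(v)\,\iota_{\alpha_r^\vee}\otimes r.$$
The element $r\otimes r$ commutes with $\sum_i\iota_{e_i}\otimes x_i$. Further $r\inv z=z+\det(r)\inv\alpha_r(z)\alpha_r^\vee$, and $r$ acts trivially on the image of $\iota_{\alpha_r^\vee}$. Hence
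$$[r\otimes r,d]=-r(\iota_z-\iota_{r\inv z})\otimes r=\det(r)\inv\alpha_r(z)\,\iota_{\alpha_r^\vee}\otimes r,$$
and $[A,d]=0$.

As $z\ne0$, there is a homogeneous $Q\in\BC[V]$ of degree greater than $l$ with $Q(z)=1$. Write $Q-1=\sum_i(x_i-x_i(z))Q_i$ and let $\eta=\sum_i(x_i\wedge\cdot)\otimes Q_i$. Then $d\eta+\eta d=1\otimes(Q-1)$. So $(1\otimes(Q-1))A^l$ is the supercommutator of $d$ and $\eta A^l$, and
$$\Str(A^l)=\Str((1\otimes Q)A^l).$$
The right-hand side is zero, since only elements of $H$ of positive degree occur in it. The left-hand side is $f(S(z,v)^l)$, since the terms of $A^l$ which involve $y_v$ have negative degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We argue by induction on the rank, and may assume $W\ne1$ and $V^W=0$. By Lemma \ref{res} it suffices to show that a tower-null function $f$ which is orthogonal to all null functions is zero. The operator $S$ is diagonal in the orthonormal basis $\Irr(W)$, and it preserves null functions and tower-null functions. So it preserves the space of such $f$, and we may assume that $f$ is an eigenvector of $S$.

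Let $W'$ be a proper parabolic subgroup. The restriction $\Res f$ to $W'$ is tower-null, hence null by induction. Then $\Ind\Res f$ is null by Lemma \ref{ind}, and
$$\langle\Res f,\Res f\rangle_{W'}=\langle f,\Ind\Res f\rangle_W=0.$$
Thus $f$ vanishes on the stabilizer of every non-zero vector, so it is cuspidal. By Lemma \ref{cusp} it is null, hence orthogonal to itself.
\end{proof}

Let $W$ be irreducible and well-generated. We shall see in Lemma \ref{last} that Theorem \ref{A} follows from the relation
\begin{equation}\label{equiv}
\sum_{\chi\in\Irr(W)}\chi(c\inv)\chi\equiv\sum_{i=0}^n(-1)^i\wedge^iV.
\end{equation}
By \cite[Theorem 2]{CD} the difference of the two sides is tower-null, so Theorem \ref{B} proves \eqref{equiv}. For real groups we now prove \eqref{equiv} without \cite{CD} and without the classification.

Let $(W,\Sigma)$ be a finite Coxeter system, acting on its reflection representation $V$, with Poincar\'e polynomial $P$. Let $\cH$ be its Hecke algebra, with basis $T_w$ and relations $(T_s-q)(T_s+1)=0$. Its irreducible characters $\chi_q$ take their values in $\BC[q^{1/2}]$ (see \cite{Op} for a uniform proof). They specialize to the $\chi\in\Irr(W)$ at $q^{1/2}=1$, compatibly with restriction to the subgroups $W_J$, $J\subset\Sigma$. The substitution $q^{1/2}\mapsto-q^{1/2}$ defines an involution $\sigma$ of $\Irr(W)$. The generic degrees $D_\chi$ and the fake degrees $F_\chi$ are defined by
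\begin{equation}\label{degrees}
\frac1P\sum_\chi D_\chi\,\chi_q(T_w)=\begin{cases}1&\text{if }w=1\\0&\text{otherwise,}\end{cases}
\qquad
\frac1P\sum_\chi F_\chi\,\chi(w)=\frac{(1-q)^n}{\det(1-qw)}.
\end{equation}
We have $D_1=1$, and
\begin{equation}\label{palin}
D_{\chi\otimes\sgn}=q^{\omega_\chi}D_\chi,\qquad
F_{\chi\otimes\sgn}=q^{\omega_\chi}F_{\sigma(\chi)}.
\end{equation}
The first equality is \cite[9.4.3]{GP}. The second is Opdam's theorem $q^{|\cR|-\omega_\chi}F_\chi(q\inv)=F_{\sigma(\chi)}(q)$, see \cite{Op}, combined with $F_{\chi\otimes\sgn}(q)=q^{|\cR|}F_\chi(q\inv)$. Both have case-free proofs.

\begin{lemma}\label{fake}
We have $\sum_\chi F_\chi\chi\equiv\sum_\chi D_\chi\chi$ at every value of $q^{1/2}$ where the $D_\chi$ are defined.
\end{lemma}
\begin{proof}
Null functions form a vector space and the coefficients are rational in $q^{1/2}$, so it is enough to treat all large real values of $q^{1/2}$. Put $\delta=P\inv\sum_\chi(F_\chi-D_\chi)\chi$; it is zero if $W=1$. By \eqref{degrees}, the restriction of $\delta$ to $W_J$ is the analogous function for $W_J$. By induction we may assume that it is null for $J\ne\Sigma$. Solomon's identity $\sgn=\sum_{J\subset\Sigma}(-1)^{|J|}\Ind_{W_J}^W1$ (see \cite{So}) and Lemma \ref{ind} then give
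$$\delta\otimes\sgn=\sum_{J\subset\Sigma}(-1)^{|J|}\Ind_{W_J}^W\Res_{W_J}^W\delta\equiv(-1)^n\delta.$$

The involution $\sigma$ commutes with restriction to the $W_J$, and it is trivial in rank at most $1$. So $\chi$ and $\sigma(\chi)$ agree on $1$ and on reflections, and $\sigma$ commutes with $S$. By induction on the rank, every function $f-\sigma(f)$ is therefore tower-null, hence null by Theorem \ref{B}. With \eqref{palin} this gives
$$\delta\otimes\sgn=\frac1P\sum_\chi q^{\omega_\chi}(F_{\sigma(\chi)}-D_\chi)\chi\equiv\sum_\omega q^\omega\delta_\omega,$$
where $\delta_\omega$ is the component of $\delta$ for the (real) eigenvalue $\omega$ of $S$.

We compare the two expressions. Since null functions are stable by $S$, each $(q^\omega-(-1)^n)\delta_\omega$ is null. As $q>1$, it follows that $\delta_\omega$ is null for $\omega\ne0$, so $\delta\equiv\delta_0$. Finally $S\delta_0=0$, and by Lemma \ref{res} the restrictions of $\delta_0$ to proper parabolic subgroups are null. So $\delta_0$ is tower-null, hence null.
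\end{proof}

The next lemma is known; for Weyl groups compare \cite[Theorem 6.6]{BGK}, and see the discussion in \cite{Mi2}. We include a uniform proof, along the lines of \cite{BEG}.

\begin{lemma}\label{zeta}
Let $W$ be an irreducible finite Coxeter group. At one of the points $q^{1/2}=e^{\pm i\pi/h}$ the $D_\chi$ are defined, and there $\sum_\chi D_\chi\chi=\sum_i(-1)^i\wedge^iV$.
\end{lemma}
\begin{proof}
Let $\cO$ be the category $\cO$ of the specialization of $\bH$ at $\hbar=1$, $k=-1/h$. The classes of the standard modules $\Delta(\chi)$ form a basis of its Grothendieck group. By \cite[\S5]{GGOR}, the Knizhnik--Zamolodchikov functor identifies the quotient of $\cO$ by the $\BC[V]$-torsion modules with the category of finite-dimensional modules over $\cH$ specialized at one of the points $q^{1/2}=e^{\pm i\pi/h}$. It sends $\Delta(\chi)$ to a module whose character is the specialization of $\chi_q$. We work at this point.

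Let $M$ be a simple torsion module in $\cO$. By \cite[\S3.8]{BE}, the stabilizer $W'\ne1$ of a generic point of its support has the following property: the algebra attached to $W'$ acting on $V/V^{W'}$, with the same parameters, has a non-zero finite-dimensional module. This module is $M$ if $W'=W$. Let $n'$ be the rank of $W'$ and $\cR'$ its set of reflections. The element $\eu+n'/2$ is the semisimple element of an $\mathfrak{sl}_2$-triple (see \cite{BEG}), so its lowest eigenvalue on this module is at most $0$. The $y_v$ kill the corresponding eigenspace, so this eigenvalue has the form
$$\frac{n'}2-\frac{\omega_\chi}h\ge\frac{n'}2-\frac{|\cR'|}h\ge0,\qquad\chi\in\Irr(W').$$
For the last inequality, note that the operators $1-r$ are positive semi-definite with sum $h$, so that $\sum_{r\in\cR'}(1-r)$, of rank $n'$, has trace $2|\cR'|\le n'h$. Equality requires the other roots to be orthogonal to those of $W'$, and so $W'=W$ by irreducibility. Thus $W'=W$, $\chi=1$ and the lowest eigenvalue is $0$. Hence $M$ is the trivial representation of $W$, killed by the $x$ and the $y_v$. By the Koszul resolution its class is $\sum_i(-1)^i[\Delta(\wedge^iV)]$.

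It follows that if $\sum_\chi b_\chi\chi_q=0$ at our point, then $\sum_\chi b_\chi\chi$ is a multiple of $\sum_i(-1)^i\wedge^iV$. Now $D_1/P=1/P$ has a pole there, since $h$ is a degree of $W$. Let $b_\chi$ be the coefficient in $D_\chi/P$ of the highest order of pole which occurs among these functions. By \eqref{degrees} we have $\sum_\chi b_\chi\chi_q=0$. The trivial character occurs once in $\sum_i(-1)^i\wedge^iV$, so $b_1\ne0$. Therefore $D_\chi$ is defined at our point, with value $b_\chi/b_1$.
\end{proof}

By Springer's theorem \cite[4.5]{Sp}, and since the characters of $W$ are real, $F_\chi(e^{\pm2i\pi/h})=\chi(c\inv)$. So Lemmas \ref{fake} and \ref{zeta} prove \eqref{equiv} for real groups. What remains is the computation of Burman and Zvonkine \cite{BZ}, also used in \cite{CD}.

\begin{lemma}\label{last}
Let $W$ be irreducible and well-generated. Formula \eqref{main} holds for given weights $m_r$ if and only if the two sides of \eqref{equiv} agree on all powers of $\sum_rm_rr$. In particular \eqref{equiv} implies Theorem \ref{A}.
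\end{lemma}
\begin{proof}
In a basis of eigenvectors of a reflection $r$, one sees that the element $1-r$ of $\BC W$ acts on $\wedge V$ as the derivation which extends the endomorphism $1-r$ of $V$. So $\sum_rm_r(1-r)$ acts as the derivation which extends $L$, and
$$\sum_i(-1)^i\Trace\bigl(e^{t\sum_rm_rr}\mid\wedge^iV\bigr)
=e^{t\sum_rm_r}\sum_i(-1)^i\Trace(\wedge^ie^{-tL}).$$
The last sum is $\det(1-e^{-tL})$, and we conclude by \eqref{frob}.
\end{proof}

\begin{remark}
In type $B_2$ Theorem \ref{A} is best possible. Number the reflections so that $r_3=-r_1$ and $r_4=-r_2$. The difference of the two sides of \eqref{equiv} is $V-\epsilon_1-\epsilon_2$, where $\epsilon_1,\epsilon_2$ are the linear characters other than $1$ and $\sgn$. It vanishes on $(\sum_im_ir_i)^2$ only if
$$2(m_1m_3+m_2m_4)=(m_1+m_3)(m_2+m_4).$$
For distinct $m_i$ this says that they form a harmonic division, as the four points $\alpha_{r_i}$ of the projective line of $V^*$ do. The $m_i$ are then the images of these points by a homography $\alpha\mapsto\alpha(v)/\alpha(z)$. So the weights for which \eqref{main} holds are exactly the limits of those of Theorem \ref{A}.
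\end{remark}

\noindent{\sl Note.}
We have not found a case-free proof of \eqref{equiv} for non-real groups. Theorem \ref{B} holds for them, but the proof of Lemma \ref{fake} rests on Solomon's identity, for which we have no substitute.

By the linear independence used in Lemma \ref{ind}, the null functions are those orthogonal to all the Calogero--Moser cellular characters of \cite{BR} (for the parameter used here). Lacabanne \cite{La} showed that for $G(d,1,n)$ the characters defined in the same way by Jucys--Murphy elements are sums of cellular characters; this corresponds to the easy direction, Lemma \ref{res}. Theorem \ref{B} says that for every $W$, when all towers are taken into account, the two kinds of characters span the same space.

\end{document}
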